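# A short proof of the Feldheim–Sodin theorem on the smallest eigenvalue of a sample covariance matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldheim and Sodin proved that the smallest eigenvalue of $XX^*$ has Tracy–Widom fluctuations when $X$ is an $M\times N$ matrix with independent symmetric subgaussian entries, $M\to\infty$ and $\limsup M/N<1$. We reduce this theorem to the Gaussian case by two short lemmas and Lindeberg's replacement argument. The proof uses no path counting, optimal local law, bootstrap or eigenvalue rigidity, and it allows $M$ to grow arbitrarily slowly. One further step removes the symmetry assumption.

## 1. Introduction

Fix $\beta\in\{1,2\}$ and finite constants $\mu_p$, $p\ge1$. Call a random variable $\zeta$ *admissible* if

$$
\mathbb E\zeta=0,\qquad \mathbb E|\zeta|^2=1,\qquad \|\zeta\|_p:=(\mathbb E|\zeta|^p)^{1/p}\le\mu_p\quad\text{for all }p,
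$$

and $\zeta$ is real ($\beta=1$) or complex with $\mathbb E\zeta^2=0$ ($\beta=2$). We take the $\mu_p$ large enough that the standard Gaussian is admissible. A matrix or vector is admissible if its entries are independent and admissible. Their laws may differ and may depend on $N$.

For an $M\times N$ matrix $X$ with $M<N$, put

$$
a=(\sqrt N-\sqrt M)^2,\qquad \sigma=(\sqrt N-\sqrt M)\big(M^{-1/2}-N^{-1/2}\big)^{1/3},\qquad Y=\frac{XX^*-a}{\sigma}.
$$

Let $y_1\le\dots\le y_M$ be the eigenvalues of $Y$.

**Theorem 1.** *Let $X$ be admissible, with symmetrically distributed entries. Suppose that $M=M(N)\to\infty$ and $\limsup M/N<1$. Then $-y_1$ converges in distribution to the Tracy–Widom law $TW_\beta$. More generally, for each fixed $k$, the vector $(-y_1,\dots,-y_k)$ converges in distribution to the $k$ largest points of the Airy point process $\mathfrak{Ai}_\beta$.*

This contains the main theorem of Feldheim and Sodin [FS, Theorem I.1.1], whose subgaussian hypothesis says that $\mu_p=O(\sqrt p)$. It also contains their point process version [FS, Theorem I.2.2], because the $k$-th point of $\mathfrak{Ai}_\beta$ tends to $-\infty$ as $k\to\infty$.

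**Theorem 2.** *Theorem 1 holds without the symmetry assumption.*

### The Gaussian input

Like [FS], we take the Gaussian case as known. It is the only random matrix theorem that we use.

**Gaussian case.** *The conclusion of Theorem 1 holds when the entries are standard real ($\beta=1$) or standard complex ($\beta=2$) Gaussians, $M\to\infty$ and $\limsup M/N<1$.*

For $k=1$ and $\lim M/N\in(0,1)$, see [BFP] for $\beta=2$ and [Ma] for $\beta=1$. For $k=1$ and $M/N\to0$, see [Pa]. Passing to subsequences, these cover every sequence $M(N)$. The statement for all $k$ follows from the method of [RRV], and is stated and proved in this form in [LVX, Theorem B and §1.2].

### Earlier proofs

The proof in [FS] expands traces of Chebyshev-type polynomials as sums over paths. It classifies and counts the diagrams of non-backtracking paths, bounds the contribution of the other paths, and recovers the point process from mixed moments.

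The later proofs are analytic. For $\lim M/N\in(0,1)$, Wang [W] replaced symmetry by vanishing third moments, using the method of Tao and Vu [TV1]. Pillai and Yin [PY] removed that condition using the Green function comparison of Erdős, Yau and Yin [EYY]. This is now the standard route. It first establishes an optimal local Marchenko–Pastur law, through a bootstrap in the spectral parameter and a fluctuation averaging lemma. It then derives eigenvalue rigidity, and only then compares the two ensembles.

This machinery was extended to $\log M\asymp\log N$ in [BEKYY, BKYY], which is still short of the full range of Theorem 1. Recent approaches to universality in related models [BH, CL] also take a local law as input.

### What is new

We also compare ensembles by replacing one entry at a time. Two observations make the usual preparation unnecessary.

1. **At the edge, the resolvent can be estimated in one step (Lemma 3).** There the self-consistent equation reads $(m-1)^2=\text{error}$. The root is double, so no branch has to be selected. The Ward identity bounds the error without any a priori estimate.

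2. **This crude estimate is enough (Lemma 4).** The derivatives of a smoothed eigenvalue count are integrals of derivatives of $\log(1+x^*Gx)$ against a weight of total mass zero. The weight is supported in the edge window. We therefore only need the integrands to be nearly constant there, and we need no separate bound on outlying eigenvalues.

Sections 2–5 prove Theorem 1, and Section 6 proves Theorem 2. To my knowledge, Theorem 2 is new when $N$ grows faster than every power of $M$.

The individual tools are standard. Lindeberg's method was brought to random matrices by Chatterjee [Ch] and developed in [TV1, EYY]. It was applied to log-determinants in [TV2] and to smoothed eigenvalue counts in [KY]. See [BK] for the usual Schur complement analysis and the Helffer–Sjöstrand formula.

## 2. Notation and three standard facts

Fix $\gamma<1$, and assume that $M\le\gamma N$ and that $M$ is large. Constants $C,c>0$ may depend on $\gamma$, on the $\mu_p$ and on other parameters declared fixed. They never depend on $M$, $N$, matrix indices or the particular laws of the entries.

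Put $L=\sqrt{Ma}$. Then $a\asymp N$, $L\asymp\sqrt{MN}$ and $\sigma\asymp N^{1/2}M^{-1/6}$. We record that

$$
N-M-a=2L,\qquad \frac L\sigma\asymp M^{2/3},\qquad \frac a{L\sigma}\asymp M^{-1/3},\qquad \frac\sigma a\le CM^{-2/3},\qquad \sigma\ge cM^{1/3}. \tag{1}
$$

The spectral parameter is always

$$
z=a+\sigma w,\qquad |w|\le R,\qquad \eta:=|\operatorname{Im}w|>0,
$$

where $R\ge1$ is fixed. Let $U$ be a random variable depending on $w$, and let $b=O(1)$ be a deterministic number **not depending on $w$**. We write

$$
U\approx b\quad\text{if there are }c,K>0\text{ such that }\ \|U-b\|_p\le C_pM^{-c}\eta^{-K}\ \text{ for all }p\text{ and }w.
$$

By Hölder's inequality, such relations can be added and multiplied.

**(A) Resolvents.** Let $B$ be Hermitian and $G=(B-z)^{-1}$. The Ward identity is $GG^*=G^*G=(G-G^*)/(2i\operatorname{Im}z)$. It gives

$$
\sum_\ell|G_{u\ell}|^2=\sum_\ell|G_{\ell u}|^2=\frac{\operatorname{Im}G_{uu}}{\operatorname{Im}z},\qquad \|G\|_{\rm HS}^2=\frac{\operatorname{Im}\operatorname{tr}G}{\operatorname{Im}z}.
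$$

By interlacing, deleting the $u$-th row and column of $B$ changes its eigenvalue counting function by at most $1$. It therefore changes $\operatorname{tr}G$ by at most $\int|t-z|^{-2}dt=\pi/|\operatorname{Im}z|$.

**(B) Linear and quadratic forms.** Let $x$ be an admissible vector. For a deterministic vector $\alpha$ and matrix $A$,

$$
\Big\|\sum_i\alpha_ix_i\Big\|_p\le C_p|\alpha|,\qquad \|x^*Ax-\operatorname{tr}A\|_p\le C_p\|A\|_{\rm HS}.
$$

Both follow from Burkholder's inequality [Bu] in the form $\|\sum\Delta_i\|_p^2\le C_p\sum\|\Delta_i\|_p^2$, valid for martingale differences $\Delta_i$ and $p\ge2$. Take first $\Delta_i=\alpha_ix_i$, and then

$$
\Delta_i=A_{ii}(|x_i|^2-\mathbb E|x_i|^2)+\bar x_i\sum_{j<i}A_{ij}x_j+x_i\sum_{j<i}A_{ji}\bar x_j.
$$

The bounds remain true if one or two coordinates of $x$ are multiplied by numbers in $[0,1]$, since this changes $\mathbb E\,x^*Ax$ by at most $2\|A\|_{\rm HS}$.

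**(C) The Helffer–Sjöstrand formula.** Let $\varphi\in C_c^\infty(\mathbb R)$ and $K\in\mathbb N$. There is a function $\rho$ on $\mathbb C$, supported in $\operatorname{supp}\varphi+i[-1,1]$, such that

$$
\varphi(y)=\int\frac{\rho(w)}{y-w}\,d^2w\quad(y\in\mathbb R),\qquad |\rho(w)|\le C|\operatorname{Im}w|^K,\qquad \int\rho(w)\,d^2w=0.
$$

Indeed, let $\chi$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$, and set

$$
\rho(s+it)=\frac1{2\pi}\Big(\frac{\partial}{\partial s}+i\frac{\partial}{\partial t}\Big)\Big[\chi(t)\sum_{j=0}^K\varphi^{(j)}(s)\frac{(it)^j}{j!}\Big].
$$

The first property is the Cauchy–Pompeiu formula. The second holds because the sum telescopes. The third holds because $\rho$ is a derivative of a compactly supported function.

## 3. The resolvent at the edge

**Lemma 3.** *Let $Z$ be an admissible $M\times(N-1)$ matrix and $G=(ZZ^*-z)^{-1}$. Then $LG_{uu}\approx1$ for every $u$.*

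*Proof.* Write $g_u=g_u(w)=LG_{uu}$.

**Reduction to one point.** For real $y$ we have $|y-i|\le C|y-w|/\eta$, and hence

$$
\Big|\frac1{y-w}-\frac1{y-i}\Big|\le\frac C\eta\,\frac1{|y-i|^2}=\frac C\eta\operatorname{Im}\frac1{y-i}.
$$

By the spectral theorem,

$$
|g_u(w)-g_u(i)|\le C\eta^{-1}\operatorname{Im}g_u(i)\le C\eta^{-1}|g_u(i)-1|.
$$

So it suffices to treat $w=i$, that is, $z=a+i\sigma$.

**The equation.** Let $\langle\cdot\rangle$ denote the average over $u$, and put

$$
m=\langle g\rangle=\frac aL\operatorname{tr}G,\qquad h=\max(\operatorname{Im}m,\ M^{-1/4}).
$$

By (A) and (1),

$$
|m|^2\le\langle|g|^2\rangle\le\frac{L^2}M\|G\|_{\rm HS}^2=\frac L\sigma\operatorname{Im}m\le CM^{2/3}h. \tag{2}
$$

Let $r$ be row $u$ of $Z$, let $\hat Z$ consist of the other rows, and let $\hat G=(\hat Z\hat Z^*-z)^{-1}$. By (A) and (1), $\hat m:=(a/L)\operatorname{tr}\hat G=m+O(M^{-1/3})$. Schur's complement formula gives

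$$
1/G_{uu}=rAr^*-z,\qquad A=I-\hat Z^*\hat G\hat Z.
$$

The singular value decomposition of $\hat Z$ shows that $A$ is normal. Its eigenvalues are $1$, taken $N-M$ times, together with the $M-1$ eigenvalues of $-z\hat G$. Therefore, by (1), (2) and (A),

$$
\frac{\operatorname{tr}A-z}L=2-\frac{i\sigma}L-\Big(1+\frac{i\sigma}a\Big)\hat m=2-m+O\big(M^{-1/3}(1+\sqrt h)\big),
$$

$$
\frac{\|A\|_{\rm HS}^2}{L^2}=\frac{N-M}{L^2}+\frac{|z|^2}{aL\sigma}\operatorname{Im}\hat m\le CM^{-1/3}h.
$$

Let $\Omega$ be the event that $|rAr^*-\operatorname{tr}A|\le M^{1/42}\|A\|_{\rm HS}$ for each of the $M$ rows. Since $r$ is independent of $A$, (B) and Markov's inequality give $\mathbb P(\Omega^c)\le C_qM^{-q}$ for every $q$. As $\frac16-\frac1{42}=\frac17$ and $\sqrt h\ge M^{-1/8}$, on $\Omega$ we have

$$
1/g_u=2-m+\varepsilon_u,\qquad |\varepsilon_u|\le CM^{-1/7}\sqrt h. \tag{3}
$$

Multiplying by $g_u$ and averaging over $u$ gives

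$$
(m-1)^2=\langle\varepsilon g\rangle.
$$

**The error.** On $\Omega$ there are two cases.

- If $h=M^{-1/4}$, then (2), (3) and Cauchy–Schwarz give $|\langle\varepsilon g\rangle|\le CM^{1/3-1/7}h=CM^{-5/84}$.

- If $h=\operatorname{Im}m>M^{-1/4}$, then $|\varepsilon_u|\le CM^{-1/56}h\le h/2$. Taking imaginary parts in (3) gives $|1/g_u|\ge h/2$. Hence $|\varepsilon_ug_u|\le CM^{-1/56}$ for every $u$.

In both cases $|m-1|\le CM^{-1/112}$. In particular $h\le1$, so (3) gives $|g_u-1|\le CM^{-1/112}$ on $\Omega$. On $\Omega^c$ we use the deterministic bound $|g_u|\le L/\sigma\le CM^{2/3}$. Together these give $\|g_u-1\|_p\le C_pM^{-1/112}$ for every $p$. ∎

## 4. Derivatives of a smoothed eigenvalue count

Given a position $(u,v)$, let $\partial$ denote either of the rescaled derivatives

$$
\sqrt L\,\frac{\partial}{\partial\operatorname{Re}X_{uv}},\qquad \sqrt L\,\frac{\partial}{\partial\operatorname{Im}X_{uv}},
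$$

and let $\partial^n$ denote any product of $n$ of them.

**Lemma 4.** *Fix $n\ge1$ and a smooth $f:\mathbb R\to\mathbb R$ such that $f'$ has compact support. Let $S(X)=\operatorname{tr}f(Y)$. Suppose that $X$ is obtained from an admissible matrix by multiplying the entry $(u,v)$ by a number $t\in[0,1]$. Then, uniformly in $t$,*

$$
\|(\partial^nS)(X)\|_p\le C_pM^{-c}\qquad\text{for all }p.
$$

*Proof.* Let $x$ be column $v$ of $X$, let $Z$ consist of the other columns, and let $G=(ZZ^*-z)^{-1}$. Then $Z$ is admissible and independent of $x$, and $XX^*=ZZ^*+xx^*$. Put

$$
D=\frac{\det(XX^*-z)}{\det(ZZ^*-z)}=1+x^*Gx.
$$

The denominator does not depend on $x$, so $\operatorname{tr}[(Y-w)^{-1}\partial Y]=\partial D/D$. Applying (C) to $\varphi=f'$ gives

$$
\partial S=\operatorname{tr}[f'(Y)\,\partial Y]=\int\rho(w)\,\frac{\partial D}D\,d^2w. \tag{4}
$$

Fix $R$ so that the disc $|w|\le R$ contains $\operatorname{supp}f'+i[-1,1]$. The exponent $K$ in (C) will be chosen at the end. We show that $D$, its derivatives and $1/D$ are all nearly constant in $w$.

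**Second and higher derivatives.** As a function of $(\operatorname{Re}x_u,\operatorname{Im}x_u)$, $D$ is $G_{uu}|x_u|^2$ plus an affine function. So $\partial^2D$ is either $0$ or $2LG_{uu}\approx2$, and $\partial^3D=0$.

**$D$ and its first derivatives.** We have $|\partial D|\le\sqrt L\,(|(Gx)_u|+|(x^*G)_u|)$. By (B) and (A), conditionally on $Z$, the $L^p$ norms of $\partial D$ and of $D-1-\operatorname{tr}G$ are at most

$$
C_p\Big(\frac{|LG_{uu}|}{\sigma\eta}\Big)^{1/2}\qquad\text{and}\qquad C_p\Big(\frac{|\operatorname{tr}G|}{\sigma\eta}\Big)^{1/2}
$$

respectively. Lemma 3 gives $LG_{uu}\approx1$ and $\operatorname{tr}G\approx M/L$. Since $\sigma\ge cM^{1/3}$, we obtain

$$
\partial D\approx0,\qquad D\approx\kappa:=1+M/L\asymp1.
$$

**The reciprocal.** The same determinant identity gives $1/D=1-x^*(XX^*-z)^{-1}x$. Hence $|1/D|\le1+|x|^2/(\sigma\eta)$, and $\|1/D\|_p\le C_pM/\eta$. To remove the factor $M$, note that $|1/D|\le2/\kappa$ unless $|D-\kappa|>\kappa/2$. So for every $q\ge1$,

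$$
\Big|\frac1D\Big|\le\frac2\kappa+\Big|\frac{2(D-\kappa)}\kappa\Big|^q\,\Big|\frac1D\Big|.
$$

Take $q\ge1/c$, where $c$ is the exponent in $D\approx\kappa$. Hölder's inequality then gives $\|1/D\|_p\le C_p\eta^{-K'}$, with $K'$ independent of $p$. Therefore

$$
\frac1D-\frac1\kappa=\frac{\kappa-D}{\kappa D}\approx0.
$$

**Conclusion.** The expression $\partial^{n-1}(\partial D/D)$ is a fixed polynomial in $1/D$ and the first and second derivatives of $D$. Hence $\partial^{n-1}(\partial D/D)\approx b$ for some $b$ that does not depend on $w$.

Choose $K$ in (C) larger than $2n$ and larger than the exponent of $1/\eta$ in this relation. For fixed $Z$ and bounded $x$, the derivatives of $\partial D/D$ of order less than $n$ are $O(\eta^{-2n})$. So we may differentiate (4) under the integral sign. Because $\int\rho=0$,

$$
\partial^nS=\int\rho(w)\Big[\partial^{n-1}\Big(\frac{\partial D}D\Big)-b\Big]\,d^2w.
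$$

Minkowski's inequality and $|\rho(w)|\le C\eta^K$ give $\|\partial^nS\|_p\le C_pM^{-c}$. ∎

## 5. Proof of Theorem 1

**The test function.** Fix $s_1,\dots,s_k\in\mathbb R$ and $\delta>0$. Let $\Phi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and equal to $0$ on $[1,\infty)$. Put

$$
S_j=\operatorname{tr}\Phi\Big(\frac{Y-s_j}\delta\Big),\qquad F(X)=\prod_{j=1}^k\Phi(S_j-j+1).
$$

If $y_j>s_j+\delta$ then $S_j\le j-1$, and if $y_j\le s_j$ then $S_j\ge j$. Thus

$$
\mathbf 1\{y_j>s_j+\delta\ \ \forall j\le k\}\le F\le\mathbf 1\{y_j>s_j\ \ \forall j\le k\}. \tag{5}
$$

By the chain rule, each term of $\partial^nF$ is a bounded factor times a nonempty product of derivatives of the $S_j$. So at every matrix allowed in Lemma 4, and for each fixed $n\ge1$,

$$
\|\partial^nF\|_2\le CM^{-c}. \tag{6}
$$

**Replacing one entry.** Let $\zeta$ be an entry of an admissible matrix. Write $F(t\zeta)$ for the value of $F$ when that entry is multiplied by $t$. Taylor's formula gives

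$$
F(\zeta)=P(\zeta)+\frac16\int_0^1(1-t)^3\,\frac{d^4}{dt^4}F(t\zeta)\,dt,
$$

where $P$ is a cubic polynomial in $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$. Its coefficients depend only on the other entries, and they are integrable by (6) with $t=0$.

The integrand is bounded by $CL^{-2}|\zeta|^4\max|(\partial^4F)(t\zeta)|$, where the maximum is over the finitely many choices of $\partial^4$. Cauchy–Schwarz and (6) give

$$
|\mathbb EF(\zeta)-\mathbb EP(\zeta)|\le CL^{-2}M^{-c}. \tag{7}
$$

By independence, $\mathbb EP(\zeta)$ depends on the law of $\zeta$ only through the joint moments of $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ of order at most three. For a symmetric admissible $\zeta$, these equal the Gaussian moments. So replacing $\zeta$ by an independent standard Gaussian changes $\mathbb EF$ by at most $CL^{-2}M^{-c}$.

**Replacing all entries.** Replace the $MN$ entries one at a time. Every intermediate matrix is admissible, and the last one is a Gaussian matrix $X^\circ$. Since $L^2\asymp MN$,

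$$
|\mathbb EF(X)-\mathbb EF(X^\circ)|\le CM^{-c}. \tag{8}
$$

Let $y_j^\circ$ be the rescaled eigenvalues for $X^\circ$. Applying (5) and (8) to $(s_j)$ and to $(s_j-\delta)$ gives

$$
\mathbb P(y_j^\circ>s_j+\delta\ \ \forall j\le k)-CM^{-c}\le\mathbb P(y_j>s_j\ \ \forall j\le k)\le\mathbb P(y_j^\circ>s_j-\delta\ \ \forall j\le k)+CM^{-c}.
$$

Let $N\to\infty$ and then $\delta\to0$. By the Gaussian case, $(y_1,\dots,y_k)$ converges to the same limit law as $(y_1^\circ,\dots,y_k^\circ)$. This proves Theorem 1. ∎

## 6. Removing symmetry: proof of Theorem 2

Symmetry was used only to match the cubic terms of $P$. Their coefficients are constant multiples of $L^{-3/2}H$, where $H=\partial^3F|_{X_{uv}=0}$. We shall show that, for every admissible matrix,

$$
|\mathbb EH|\le CML^{-3/2}M^{-c}. \tag{9}
$$

Since $M\le CL$, the cubic terms then contribute $O(L^{-2}M^{-c})$ to each replacement. So (8) still holds, and Theorem 2 follows as above. The mechanism behind (9) is the classical improvement of the central limit theorem for even test functions; compare [Gö].

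**Two entries of one column.** Lemma 4 and (6) remain true when two entries $X_{uv}$ and $X_{\ell v}$, $\ell\ne u$, are multiplied by numbers in $[0,1]$, and each $\partial$ acts on either of them. The only new quantities in the proof are the mixed second derivatives of $D$, which are bounded by $L(|G_{u\ell}|+|G_{\ell u}|)$. So it suffices to show that $LG_{u\ell}\approx0$ whenever $\ell\neq u$.

Define $r$, $\hat Z$ and $\hat G$ as in Lemma 3, now for general $w$. Block inversion gives

$$
G_{u\ell}=-G_{uu}\,r\hat Z^*\hat Ge_\ell.
$$

By $\hat Z\hat Z^*\hat G=I+z\hat G$, (A) and (1),

$$
|\hat Z^*\hat Ge_\ell|^2=\overline{\hat G_{\ell\ell}}+z\,\frac{\operatorname{Im}\hat G_{\ell\ell}}{\operatorname{Im}z}\le CM^{-1/3}\eta^{-1}\,|L\hat G_{\ell\ell}|.
$$

Replacing $M$ by $M-1$ changes $a$ by $O(\sigma)$, and changes $L$ and $\sigma$ by factors $1+O(1/M)$. Hence Lemma 3, with a larger $R$, gives $L\hat G_{\ell\ell}\approx1$. Applying (B) conditionally on $\hat Z$ gives $r\hat Z^*\hat Ge_\ell\approx0$. Since $LG_{uu}\approx1$, we conclude that $LG_{u\ell}\approx0$.

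**Parity.** The function $F$ depends on the $v$-th column $x$ only through $xx^*$. So $F$ is even in $x$, $H$ is odd in $x$, and

$$
2\,\mathbb EH(x)=\mathbb EH(x)-\mathbb EH(-x).
$$

Pass from $x$ to $-x$ by changing the signs of the $M-1$ coordinates $x_\ell$, $\ell\ne u$, one at a time. The variables $x_\ell$ and $-x_\ell$ are both admissible, so their moments agree up to order two.

At each step, expand $H$ to second order in $x_\ell$. The two Taylor polynomials have the same expectation. The remainders involve $\partial^6F$, and the argument for (7), with the two-entry version of (6), bounds their expectations by $CL^{-3/2}M^{-c}$. Summing over $\ell$ proves (9). ∎
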